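\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ucw}{u_{\mathrm{cw}}}
\newcommand{\ust}{u_{\mathrm{st}}}
\newcommand{\sm}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Unknotting numbers of twist-spun knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casson--Whitney number of a 2-knot is the least number of finger moves in a regular homotopy to the unknot. Its stabilisation number is the least number of 1-handles whose addition unknots it. We prove that every twist spin of a $b$-bridge knot has Casson--Whitney number at most $b-1$. This was known for $b=2$ and for untwisted spins, by work of Joseph, Klug, Ruppik and Schwartz. The bound is attained for every $b$. We also show that every twist spin of a knot of tunnel number $t$ has stabilisation number at most $t+2$. In particular, two 1-handles smoothly unknot any twist-spun torus knot.
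\end{abstract}

\maketitle

\section{Introduction}

Every smooth 2-knot $S\subset S^4$ is regularly homotopic to the unknot, and a generic regular homotopy is made up of finger moves, Whitney moves and isotopies. J.~Joseph, M.~Klug, B.~Ruppik and H.~Schwartz~\cite{JKRS} call the least possible number of finger moves the \emph{Casson--Whitney number} $\ucw(S)$. One can also unknot $S$ by adding orientation-compatible 1-handles, until it bounds a handlebody~\cite{HK}. The least number of handles needed is the \emph{stabilisation number} $\ust(S)$.

We give a new upper bound for each of these invariants when $S$ is Zeeman's $n$-twist spin $\tau^nK$ of a classical knot $K$. The first is in terms of the bridge number $b(K)$.

\begin{theorem}\label{theorem:bridge}
For every knot $K$ and every integer $n$,
\[ \ucw(\tau^nK)\le b(K)-1. \]
\end{theorem}

The same inequality for $\ust$ is a theorem of S.~Satoh~\cite{Satoh}. For $\ucw$, two cases were established in~\cite{JKRS}: that of 2-bridge knots \cite[Theorem~4.7]{JKRS}, and the case $n=0$, which follows from their bound for ribbon 2-knots. They also showed that $\ucw(\tau^nK)$ is at most the unknotting number $u(K)$. As far as we know, the problem of extending Satoh's bound to the Casson--Whitney number has remained open for $b(K)\ge3$ and $|n|\ge2$; see \cite[Section~1]{Jab} for a recent account of the known inequalities.

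Theorem~\ref{theorem:bridge} is sharp, and it gives new exact values.

\begin{corollary}\label{corollary:montesinos}
Let $K$ be a Montesinos knot made from $r\ge3$ rational tangles, whose denominators have a common odd prime factor. Then $\ucw(\tau^nK)=\ust(\tau^nK)=r-1$ for every even $n$.
\end{corollary}

Our second result shows that, for 1-handles, the bridge number may be replaced by the tunnel number $t(K)$, at the cost of an additive constant. Recall that $t(K)\le b(K)-1$, and that knots of tunnel number one can have arbitrarily large bridge number.

\begin{theorem}\label{theorem:tunnel}
For every knot $K$ and every integer $n$,
\[ \ust(\tau^nK)\le t(K)+2. \]
If $K$ is a $(1,1)$-knot, for example a torus knot, then $\ust(\tau^nK)\le2$.
\end{theorem}

A more precise statement is given as Theorem~\ref{theorem:one-bridge-genus}. For the torus knot $T(p,q)$ with $2\le p<q$, Satoh's bound is $p-1$.

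It is easy to make the group of $\tau^nK$ cyclic with this many moves. A smooth isotopy to the standard surface does not follow from that, and has to be constructed. We do so by exploiting the fact that one finger, or one handle, can serve for arbitrarily many crossing changes on $K$. Two forms of this idea are in the literature. In the 2-bridge argument of~\cite{JKRS} a single finger is used repeatedly. In work of R.~\.I.~Baykur and N.~Sunukjian~\cite{BS} on surfaces with cyclic group, a single handle is moved from one crossing to the next. For Theorem~\ref{theorem:bridge} we combine the first of these with an induction, in which one strand of a plat is made parallel to its neighbour. For Theorem~\ref{theorem:tunnel} we apply the second along a sequence of knots whose groups are all made cyclic by one fixed system of handles.

We do not determine the best constant in Theorem~\ref{theorem:tunnel}. Nor do our results decide whether $\ucw-\ust$ can exceed one, as asked in \cite[Section~7]{JKRS}.

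\subsection*{Organisation of the paper}

Section~\ref{section:basics} collects the facts that we need about finger moves, 1-handles and crossing changes. Theorem~\ref{theorem:bridge} is proved in Section~\ref{section:plats}, and Corollary~\ref{corollary:montesinos} in Section~\ref{section:montesinos}. In Section~\ref{section:spare} we explain how to use a spare handle. This leads to Theorem~\ref{theorem:tunnel} in Section~\ref{section:one-bridge}, and examples follow in Section~\ref{section:tunnel-examples}.

\section{Basic observations}\label{section:basics}

All manifolds and maps are smooth. We write $\cong$ for ambient isotopy, and we fix the integer $n$.

Let $K\subset S^3$ be an oriented knot with a base point. Deleting a small ball about the base point leaves a 3-ball $B$ containing a knotted arc $A$, whose endpoints we regard as the poles of $\partial B=S^2$. Write
\[ S^4=(B\times S^1)\cup(S^2\times D^2), \]
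where the glueing map rotates $S^2\times\{\theta\}$ about the poles through the angle $n\theta$. Then
\[ \tau^nK=(A\times S^1)\cup(\{\text{poles}\}\times D^2). \]
Its group is obtained from $\pi_1(S^3\sm K)$ by making the $n$-th power of a meridian central~\cite{Zeeman}. If $K$ is trivial, then $\tau^nK$ is the unknotted sphere $U$.

A finger move or a 1-handle on a surface in $S^4$ is guided by an arc which meets the surface exactly in its endpoints. Such an arc determines a pair of meridians $x,y$, one at each end, up to simultaneous conjugation. We call two arcs \emph{homotopic} if they are homotopic through paths meeting the surface exactly in their endpoints, these being free to move. All our 1-handles are compatible with the orientation. We will use the following standard facts.

\begin{enumerate}
\item[(F1)] The result of a finger move depends, up to isotopy, only on the homotopy class of the arc. The move adds the relation $[x,y]=1$ to the group of the complement. Moreover $\ucw(S)\le k$ if and only if some immersed sphere can be obtained both from $S$ and from $U$ by $k$ finger moves and isotopy. See \cite[Section~2]{JKRS}.
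\item[(F2)] The result of adding a 1-handle depends, up to isotopy, only on the homotopy class of the arc. The handle adds the relation $x=y$. If the surface is connected and its group is cyclic, then all arcs give isotopic results. In particular, adding 1-handles to $U$ always yields an unknotted surface. See~\cite{Boyle}.
\end{enumerate}

\begin{definition}
A \emph{chord} of $K$ is an arc in the interior of $B$ which meets $A$ exactly in its endpoints. Given a finite family $\cA$ of chords, place them in distinct slices $B\times\{\theta\}$. We denote by $F(K,\cA)$ the immersed sphere obtained from $\tau^nK$ by finger moves along these arcs, and by $T(K,\cA)$ the surface obtained by adding 1-handles along them.
\end{definition}

A generic homotopy of one arc in a 4-manifold misses any other given arc. Thus $F(K,\cA)$ and $T(K,\cA)$ do not depend on the slices chosen, and each chord may be homotoped independently of the others.

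The isotopy classes of these surfaces are also unchanged if we apply an orientation-preserving diffeomorphism of $S^3$ to the knot, its base point and the chords. Indeed, we may arrange that the diffeomorphism is the identity outside $B$, and it is then isotopic to the identity of $B$ relative to the boundary~\cite{Cerf}.

Next we consider crossing changes. Let $D\subset\C$ be the disc of radius 2 about the origin, and let $C=D\times[0,1]$ be a ball in the interior of $B$ with $A\cap C=\{\pm1\}\times[0,1]$. Choose a loop $z\colon[0,1]\to S^1\subset\C$ of degree $\pm1$, which equals $1$ near $0$ and on $[\frac12,1]$, and which passes through $-1$ just once, at $s_0$ say, with nonzero speed. Replace the two strands of $A\cap C$ by
\[ \{(\pm z(s),s)\mid s\in[0,1]\}. \]
This inserts a full twist, so the new knot $K'$, with arc $A'$, differs from $K$ by a crossing change. The segment $c=[-1,1]\times\{\frac34\}$ is a chord of both knots.

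The first part of the next lemma underlies the bound $\ucw(\tau^nK)\le u(K)$ of~\cite{JKRS}, and the second is the crossing change move used in~\cite{BS}. We give proofs, since we need to keep track of the chords.

\begin{lemma}\label{lemma:crossing}
Let $\cA$ be a family of chords disjoint from $C$.
\begin{enumerate}
\item\label{item:finger} We have $F(K,\cA\cup\{c\})\cong F(K',\cA\cup\{c\})$.
\item\label{item:handle} There are chords $d$ of $K$ and $d'$ of $K'$ with $T(K,\cA\cup\{d\})\cong T(K',\cA\cup\{d'\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both isotopies will be supported in $C\times S^1$, so we may disregard $\cA$.

For (\ref{item:finger}), pick a nondecreasing function $\phi\colon\R\to[0,1]$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, with $\phi(0)=\frac12$ and $\phi'(0)>0$. Put
\[ z_\lambda(s)=1-\phi(\lambda)+\phi(\lambda)z(s). \]
As a function of $(s,\lambda)$ this has a single zero, at $(s_0,0)$, and the zero is nondegenerate. For $\mu\in[-2,2]$ consider the two sheets
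\[ S_\mu=\{(\pm z_{\mu+\cos\theta}(s),s,\theta)\}\subset C\times S^1. \]
They form a regular homotopy, fixed near the boundary, from $(A\cap C)\times S^1$ to $(A'\cap C)\times S^1$. The sheets meet exactly when $s=s_0$ and $\cos\theta=-\mu$. So they are disjoint for $|\mu|>1$, and they have two transverse intersection points for $|\mu|<1$.

As $\mu$ increases through $-1$ there is a finger move, guided by the straight segment joining the sheets at $(s,\theta)=(s_0,0)$. As $\mu$ decreases through $1$ there is likewise a finger move, guided by the segment at $(s_0,\pi)$. In either case, follow the segment as $\mu$ goes to the nearer end of $[-2,2]$, and then slide it to height $\frac34$. It becomes the chord $c$. Hence $S_0$ represents both sides of (\ref{item:finger}).

For (\ref{item:handle}), draw $K$ and $K'$ in $C$ as the two crossings with a given projection, and let $L\subset B$ be the tangle given by the oriented resolution. Each of $A$ and $A'$ is obtained from $L$ by attaching a half-twisted band, and the two bands have the same core $e$. Consider the surface in $B\times S^1$ whose cross-section is $A$ over one open half of $S^1$ and $L$ over the other, with a copy of the band over each of the two remaining points. If we shrink the second half of the circle, we see $A\times S^1$ with a 1-handle along the cocore $d$ of the band. If we shrink the first half, we see $L\times S^1$ with a 1-handle along $e$.

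The same holds for $A'$ and the cocore $d'$ of its band. It remains to compare the two handles on $L\times S^1$. Both respect the orientation, so each is specified by a field of oriented normal 2-planes along $e$, with the same values at the ends. Such a field is a path in $S^2$, which is simply connected. Therefore the two handles are isotopic.
\end{proof}

For lower bounds we need only a special case of the Alexander module bound of \cite[Section~5]{JKRS}. Let $\Sigma_2(K)$ denote the double branched cover of $K$.

\begin{lemma}\label{lemma:colourings}
If $n$ is even and $p$ is an odd prime, then $\ucw(\tau^nK)$ and $\ust(\tau^nK)$ are both at least $\dim H_1(\Sigma_2(K);\Fp)$.
\end{lemma}

\begin{proof}
Call this dimension $m$. The Fox $p$-colourings of $K$ form a vector space of dimension $m+1$. Each is a homomorphism to the dihedral group of order $2p$ sending meridians to reflections, and it descends to the group of $\tau^nK$ because $n$ is even. The relations $x=y$ and $[x,y]=1$ both hold if $x$ and $y$ receive the same colour, which is one linear condition. So after fewer than $m$ moves of either kind a nonconstant colouring survives, and the group is nonabelian. On the other hand, any surface obtained from $U$ by such moves has cyclic group.
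\end{proof}

\section{Finger moves and bridge number}

In this section we put $K$ in plat form and attach one finger to each upper cap. These fingers will allow us to reroute one strand of the plat at will.

\subsection{Plats and their fingers}\label{section:plats}

Let $b\ge1$ and $N=2b-1$. Identify $B$ with $\Delta\times[0,3]$, where $\Delta\subset\C$ is a round disc centred on the real axis and containing $1,\dots,N$ in its interior. For a pure braid $\beta\in P_N$, define an arc in $B$ as follows.
\begin{itemize}
\item In $\Delta\times[2,3]$ it consists of a vertical strand over $1$, together with caps joining $2j$ to $2j+1$ for $1\le j\le b-1$.
\item In $\Delta\times[1,2]$ it is the braid $\beta$.
\item In $\Delta\times[0,1]$ it consists of cups joining $2j-1$ to $2j$ for $1\le j\le b-1$, together with a vertical strand under $N$.
\end{itemize}
The caps and cups lie in the vertical plane over the real axis. We write $K(\beta)$ for the resulting based knot. In a product of braids, the left factor is placed on top.

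Every knot of bridge number $b$ has this form. To see this, start with a bridge position, and delete a ball around one strand of the braid and half of each adjacent bridge. What remains is as above, except that the braid might not be pure. Now permute and turn over the caps, and likewise the cups, so that the arc visits the points at height $2$, and those at height $1$, in the order $1,\dots,N$. The braid is then pure.

Let $H$ be the part of $\Delta\times[2,3]$ where the imaginary part is positive. For $1\le j\le b-1$ choose a chord $s_j$ from the upper vertical strand to the $j$-th cap, lying above height $2$ and with interior in $H$. Since $H$ is convex and misses the knot, any chord between these two pieces of the knot with interior in $H$ is homotopic to $s_j$. Put $\cS_b=\{s_1,\dots,s_{b-1}\}$.

Let $f\colon P_N\to P_{N-1}$ be the homomorphism which forgets the first strand.

\begin{proposition}\label{proposition:reroute}
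If $f(\beta)=f(\beta')$, then $F(K(\beta),\cS_b)\cong F(K(\beta'),\cS_b)$.
\end{proposition}

\begin{proof}
For $2\le k\le N$, let $e_k\subset\Delta$ be an embedded arc from $1$ to $k$ with interior in the upper half plane. Let $A_{1k}\in P_N$ be the full twist of strands $1$ and $k$ in a disc neighbourhood of $e_k$. The kernel of $f$ is generated by $A_{12},\dots,A_{1N}$; see \cite[Chapter~1]{Birman}. Thus it is enough to treat the case $\beta'=A_{1k}^{\pm1}\beta$.

The point $k$ is a foot of the $j$-th cap, where $j=\lfloor k/2\rfloor$. The chord $c=e_k\times\{2\}$ has interior in $H$, so it is homotopic to $s_j$, for both $K(\beta)$ and $K(\beta')$. We may therefore replace $s_j$ by $c$ on both sides.

The knot $K(\beta')$ is obtained from $K(\beta)$ by inserting a full twist in a thin neighbourhood of $c$, just below $c$. This neighbourhood misses the other chords. The proposition now follows from Lemma~\ref{lemma:crossing}(\ref{item:finger}).
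\end{proof}

By (F1), the next result implies Theorem~\ref{theorem:bridge}.

\begin{theorem}\label{theorem:standard}
For every $\beta\in P_{2b-1}$, the immersed sphere $F(K(\beta),\cS_b)$ is isotopic to one obtained from $U$ by $b-1$ finger moves.
\end{theorem}

\begin{proof}
We use induction on $b$. When $b=1$ the knot is trivial and there are no chords.

Let $b\ge2$. Form $\beta'\in P_N$ from $f(\beta)$ by replacing its first strand with two parallel copies. Then $f(\beta')=f(\beta)$. By Proposition~\ref{proposition:reroute}, we may therefore assume that strands $1$ and $2$ of $\beta$ are parallel.

These two strands are joined at the bottom by a cup. Pull this cup up along the band between them, until it lies just below height $2$. The isotopy does not move the other strands or the chords. The upper vertical strand, the cup and the first cap now form a planar zigzag which leads into strand $3$. Straighten it by an isotopy which preserves the vertical plane over the real axis, and each side of that plane.

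The knot has become $K(\beta'')$, where $\beta''\in P_{N-2}$ is obtained by deleting the first two strands of $\beta$. The chords $s_2,\dots,s_{b-1}$ run in $H$ from the new vertical strand to the remaining caps, so up to homotopy they form the family $\cS_{b-1}$. The chord $s_1$ has become some further chord. Hence $F(K(\beta),\cS_b)$ is obtained from $F(K(\beta''),\cS_{b-1})$ by one finger move.

By induction, an ambient isotopy takes $F(K(\beta''),\cS_{b-1})$ to a sphere obtained from $U$ by $b-2$ finger moves. Carrying the remaining finger along with this isotopy completes the proof.
\end{proof}

\begin{remark}
All the moves in this proof take place in $B\times S^1$. So the annulus $A\times S^1$ is regularly homotopic to the standard annulus, relative to the boundary, with $b(K)-1$ finger moves and as many Whitney moves. The same bound therefore holds however $B\times S^1$ is glued into a 4-manifold.
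\end{remark}

\subsection{Twist spins of Montesinos knots}\label{section:montesinos}

We now show that Theorem~\ref{theorem:bridge} cannot be improved.

\begin{proof}[Proof of Corollary~\ref{corollary:montesinos}]
Let the tangles have fractions $\nu_i/\alpha_i$ in lowest terms, with any additional half twists absorbed into one of them. Let $p$ be an odd prime dividing every $\alpha_i$. The group $H_1(\Sigma_2(K);\Z)$ has generators $h,q_1,\dots,q_r$ and relations
\[ \alpha_iq_i+\nu_ih=0\quad(1\le i\le r),\qquad q_1+\dots+q_r=0. \]
Modulo $p$, the first $r$ relations all say that $h=0$. So $H_1(\Sigma_2(K);\Fp)$ has dimension $r-1$, and both invariants are at least $r-1$ by Lemma~\ref{lemma:colourings}.

The bridge number of $K$ is $r$, by~\cite{BZ}. Hence $\ucw(\tau^nK)\le r-1$ by Theorem~\ref{theorem:bridge}, and $\ust(\tau^nK)\le r-1$ by Satoh's theorem.
\end{proof}

For instance, the pretzel knot $P(3,3,3)$ is the knot $9_{35}$, which has unknotting number three~\cite{Owens}. For even $n\ne0$, Lemma~\ref{lemma:colourings} and the bound $\ucw(\tau^nK)\le u(K)$ leave two possible values for the Casson--Whitney number of its $n$-twist spin. Corollary~\ref{corollary:montesinos} shows that the value is two.

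\section{Stabilisation and tunnel number}

In this section we first make the group cyclic with a fixed family of 1-handles. One more handle is then enough to carry out all the crossing changes.

\subsection{Using a spare handle}\label{section:spare}

Call a pair $(K,\cA)$ \emph{cyclic} if $\pi_1(S^3\sm K)$ becomes cyclic on identifying, for each chord in $\cA$, the meridians at its two ends. In this case $T(K,\cA)$ has cyclic group. By (F2), adding one more 1-handle gives a surface $T^+(K,\cA)$ whose isotopy class does not depend on the arc used.

\begin{lemma}\label{lemma:spare}
Let $(K,\cA)$ and $(K',\cA')$ be cyclic pairs. Suppose that one of the following holds.
\begin{enumerate}
\item\label{item:change} $\cA'=\cA$, and $K'$ differs from $K$ by a crossing change in a ball which misses the chords and the base point.
\item\label{item:exchange} $K'=K$, and $\cA'$ is obtained from $\cA$ by replacing one chord.
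\end{enumerate}
Then $T^+(K,\cA)\cong T^+(K',\cA')$.
\end{lemma}

\begin{proof}
In case (\ref{item:change}), Lemma~\ref{lemma:crossing}(\ref{item:handle}) gives
\[ T^+(K,\cA)\cong T(K,\cA\cup\{d\})\cong T(K',\cA\cup\{d'\})\cong T^+(K',\cA). \]
In case (\ref{item:exchange}), suppose that $c$ is replaced by $c'$. Then both surfaces are isotopic to $T(K,\cA\cup\{c'\})=T(K,\cA'\cup\{c\})$.
\end{proof}

\subsection{Knots in 1-bridge position}\label{section:one-bridge}

A knot $K$ is a \emph{$(g,1)$-knot} if there is a genus $g$ Heegaard splitting of $S^3$ such that $K$ meets each handlebody in a single boundary-parallel arc.

\begin{theorem}\label{theorem:one-bridge-genus}
If $K$ is a $(g,1)$-knot, then $\ust(\tau^nK)\le g+1$.
\end{theorem}

A knot of tunnel number $t$ is a core of one handlebody in a Heegaard splitting of genus $t+1$. Pushing a short subarc across the Heegaard surface shows that it is a $(t+1,1)$-knot; see also~\cite{MSY}. Thus Theorem~\ref{theorem:one-bridge-genus} implies Theorem~\ref{theorem:tunnel}.

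\begin{proof}
We may assume that $g\ge1$. Write
\[ S^3=V\cup(\Sigma\times[0,1])\cup W, \]
with the handlebody $V$ on top. By Waldhausen's theorem~\cite{Wald}, there are disjoint meridian discs $D_1,\dots,D_g$ of $V$, and disjoint meridian discs $E_1,\dots,E_g$ of $W$, such that $\partial D_i$ and $\partial E_j$ meet transversely in $\delta_{ij}$ points of $\Sigma$.

Choose a disc $\Delta\subset\Sigma$ missing all these curves, and a short arc $\alpha\subset\Delta$ with endpoints $p$ and $q$. Push the interior of $\alpha$ into $V$ and into $W$ to obtain arcs $\alpha_V$ and $\alpha_W$. Let $P_2(\Sigma)$ be the pure braid group of $\Sigma$ based at $(p,q)$. For $\gamma\in P_2(\Sigma)$ put
\[ K(\gamma)=\alpha_V\cup\gamma\cup\alpha_W, \]
with base point the midpoint of $\alpha_W$. Every $(g,1)$-knot has this form: shrink its two boundary-parallel arcs, move them to $\alpha_V$ and $\alpha_W$, and record the motion of their endpoints in $\Sigma\times[0,1]$.

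Let $\cA=\{c_1,\dots,c_g\}$, where $c_i$ is a chord in the interior of $V$ which has both ends near the midpoint of $\alpha_V$ and meets $D_j$ transversely in $\delta_{ij}$ points.

\begin{claim}
The pair $(K(\gamma),\cA)$ is cyclic for every $\gamma$.
\end{claim}

Cutting $V$ along the $D_i$ leaves a ball in which $\alpha_V$ is unknotted. So $\pi_1(V\sm\alpha_V)$ is generated by a meridian $x$ and by loops $y_1,\dots,y_g$ following the chords. The relation given by $c_i$ is $x=y_ixy_i^{-1}$. Since $\pi_1(\Sigma\sm\{p,q\})$ surjects onto $\pi_1(W\sm\alpha_W)$, van Kampen's theorem shows that $x,y_1,\dots,y_g$ generate the group of $K(\gamma)$. The relations therefore make $x$ central. As $x$ normally generates the knot group, the quotient is cyclic. This proves the claim.

Write $\gamma\sim\gamma'$ if $T^+(K(\gamma),\cA)\cong T^+(K(\gamma'),\cA)$. The knot $K(1)$ is trivial, so $T^+(K(1),\cA)$ is unknotted by (F2). The theorem will follow once we show that $\gamma\sim1$ for every $\gamma$.

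Let $\pi=\pi_1(\Sigma)$, where we use $\alpha$ to identify the base points $p$ and $q$. Recording the paths of the two strands gives a homomorphism
\[ P_2(\Sigma)\longrightarrow\pi\times\pi. \]
It is induced by the inclusion into $\Sigma\times\Sigma$ of the complement of the diagonal. The diagonal is connected and has codimension two. Hence the map is onto, and its kernel is normally generated by the full twist of the two strands in $\Delta$. Multiplying $\gamma$ by a conjugate of this twist, or of its inverse, alters $K(\gamma)$ by a crossing change in $\Sigma\times[0,1]$. By Lemma~\ref{lemma:spare}(\ref{item:change}), the relation $\sim$ thus descends to pairs $(u,v)\in\pi\times\pi$.

For each $i$ choose an embedded arc $\ell_i\subset\Sigma$ from $p$ to $\partial D_i$, otherwise disjoint from $\alpha$ and from all the curves $\partial D_j$ and $\partial E_j$. Let $a_i\in\pi$ be the loop which runs along $\ell_i$, around $\partial D_i$, and back. Define $m_i\in\pi$ in the same way using $\partial E_i$.

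\begin{claim}
For all $u,v,z\in\pi$ and all $i$ we have
\begin{align}
(u,v)&\sim(uz,vz),\label{eq:slide}\\
(u,v)&\sim(um_i^{\pm1},v),\label{eq:lower}\\
(u,v)&\sim(a_i^{\pm1}u,v).\label{eq:upper}
\end{align}
\end{claim}

We use the following observation. Realise a braid $\eta$ by an isotopy of $\Sigma$. If the final map of the isotopy extends to a diffeomorphism of $(W,\alpha_W)$ fixing the base point, then there is a diffeomorphism of $S^3$ which carries $K(\gamma\eta)$ to $K(\gamma)$ and fixes both $V$ and the base point. In particular $\gamma\eta\sim\gamma$. If instead it extends to a diffeomorphism $h$ of $(V,\alpha_V)$, then there is a diffeomorphism of $S^3$ which carries $K(\eta\gamma)$ to $K(\gamma)$, is the identity on $W$, and equals $h^{\pm1}$ on $V$.

For \eqref{eq:slide}, take an isotopy which carries $\Delta$ around $z$ and ends as the identity on $\Delta$. Extend its final map as a product over a collar of $\partial W$ containing $\alpha_W$, and use the isotopy to taper this to the identity further inside $W$. The extension fixes $\alpha_W$, so the observation applies.

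For \eqref{eq:upper}, consider a thin regular neighbourhood of $D_i\cup\ell_i$ in $V$. It misses the chords $c_j$ with $j\ne i$, and it meets $\partial V$ in an annulus containing $p$ but not $q$. Its frontier consists of two meridian discs. One of these misses $\alpha_V$, and the other meets it transversely once. A Dehn twist along either disc can be chosen to preserve $\alpha_V$. The product of opposite twists along the two discs is a diffeomorphism $h_i$ of $(V,\alpha_V)$, which fixes $c_j$ for $j\ne i$. On $\partial V$ it is the map that pushes $p$ once around the annulus. The corresponding braid $\eta$ has image $(a_i^{\pm1},1)$, and either sign can be obtained. Hence
\[ T^+(K(\eta\gamma),\cA)\cong T^+(K(\gamma),h_i^{\pm1}(\cA)). \]
The pair on the right is cyclic, being diffeomorphic to the pair on the left. Its family of chords differs from $\cA$ only in the $i$-th member. Lemma~\ref{lemma:spare}(\ref{item:exchange}) now gives $\eta\gamma\sim\gamma$, which is \eqref{eq:upper}.

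The same construction with $E_i$ in place of $D_i$ gives a diffeomorphism of $(W,\alpha_W)$ fixing the base point, and \eqref{eq:lower} follows directly from the observation. This proves the claim.

By \eqref{eq:slide}, every pair is equivalent to one of the form $(u,1)$. By \eqref{eq:slide} and \eqref{eq:lower},
\[ (u,1)\sim(uz,z)\sim(uzm_i^{\pm1},z)\sim(uzm_i^{\pm1}z^{-1},1). \]
So the class of $(u,1)$ depends only on the image of $u$ in
\[ \pi/\langle\!\langle m_1,\dots,m_g\rangle\!\rangle=\pi_1(W). \]
The loop $a_i$ meets $\partial E_j$ in $\delta_{ij}$ points, so the images of $a_1,\dots,a_g$ generate $\pi_1(W)$. Repeated use of \eqref{eq:upper} therefore gives $(u,1)\sim(1,1)$, as required.
\end{proof}

\subsection{Examples of the tunnel number bound}\label{section:tunnel-examples}

A torus knot lies on a Heegaard torus. Pushing one subarc to each side shows that it is a $(1,1)$-knot. Hence
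\[ \ust(\tau^nT(p,q))\le2 \]
for all $p$, $q$ and $n$. Whenever the group of $\tau^nT(p,q)$ is not cyclic, the stabilisation number is thus one or two. The first claim above shows that a single 1-handle already produces a torus with cyclic group, and the rest of the proof shows that this torus is smoothly unknotted after one further stabilisation. Our method does not decide whether the torus itself is smoothly unknotted.

Finally, let $K$ be a connected sum of $t$ trefoils, and let $n$ be even. Then $H_1(\Sigma_2(K);\mathbb{F}_3)$ has dimension $t$, so $\ust(\tau^nK)\ge t$ by Lemma~\ref{lemma:colourings}. Also $t(K)\le b(K)-1=t$. The best additive constant in Theorem~\ref{theorem:tunnel} is therefore $0$, $1$ or $2$.

\end{document}
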